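\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfZ}{\mathbf{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Conservative solutions with arbitrary initial data]{Conservative solutions of the Camassa--Holm equation with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Camassa--Holm equation and its two-component extension have a global conservative solution for all initial data of locally finite energy. No decay, boundedness or growth condition is imposed at either end of the line. The path of one particle and the pressure along it may be prescribed freely, and we determine exactly which states can then be attained at each time. As a consequence, any two states are joined by a conservative solution in any given time. The main tool is a local energy bound that does not depend on the initial data.
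\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{align}\label{CH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx},
\end{align}
found in~\cite{FF} and derived as a shallow water model in~\cite{CH}, is completely integrable and yet has smooth solutions that break in finite time~\cite{CE}. Bressan and Constantin~\cite{BC} and Holden and Raynaud~\cite{HR} continued such solutions without loss of energy by keeping track of an energy measure $\mu$. The resulting {\em conservative solutions} satisfy the {\em two-component Camassa--Holm system}
\begin{align}\label{sys}
\begin{split}
 u_t+uu_x+P_x&=0,\\
 \mu_t+(u\mu)_x&=(u^3-2Pu)_x,
\end{split}
\end{align}
in which the {\em pressure} $P$ is subject to
\begin{align}\label{Peq}
 P-P_{xx}=\frac{u^2+\mu}{2}.
\end{align}
If $\mu=(u^2+u_x^2)dx$ for almost all times, then $u$ is a weak solution of~\eqref{CH}.

The existence theorems in the literature restrict the initial data at infinity. They require finite energy~\cite{BC,HR}, periodicity~\cite{GHRper} or convergence to constants~\cite{GHRnv,GHR2}. Closest to the present article is the work of Eckhardt and Kostenko~\cite{EK}. With $\upsilon=\mu-(u^2+u'^2)dx\geq0$, their phase space $\cD$ is defined by the conditions
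\begin{align}\label{EKcond}
 \int_{-\infty}^0\e^{-s}d\mu(s)&<\infty, &
 \limsup_{x\to\infty}\int_x^\infty\e^{x-s}\bigl((u+u')^2ds+d\upsilon\bigr)&<\infty,
\end{align}
which ask for strong decay on the left and for boundedness on the right. Using the inverse spectral theory of~\cite{EKstring}, they prove in~\cite[Theorem~5.4]{EK} that every pair in $\cD$ gives rise to a global conservative solution with values in $\cD$, whose pressure is
\begin{align}\label{conv}
 P(x,t)=\frac14\int_\R\e^{-|x-s|}\bigl(u(s,t)^2ds+d\mu(s,t)\bigr).
\end{align}
These solutions are studied further in~\cite{CEK,EKtrace}. Our aim is to remove both conditions in~\eqref{EKcond} from the existence theorem and to put nothing in their place.

\begin{definition}\label{defsol}
The set $\cX$ consists of all pairs $(u,\mu)$ of a real-valued function $u\in H^1_\loc(\R)$ and a locally finite Borel measure $\mu\geq(u^2+u'^2)dx$. Convergence in $\cX$ means locally uniform convergence of $u$ and vague convergence of $\mu$. A {\em conservative solution} on an interval $I$ is a continuous curve from $I$ to $\cX$ that satisfies~\eqref{sys} and~\eqref{Peq} in the sense of distributions with some $P\in L^1_\loc(\R\times I)$. It is {\em global} if $I=\R$.
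\end{definition}

Whenever the right-hand side of~\eqref{conv} is locally integrable, it automatically equals $P$ (Lemma~\ref{lemconv}). Hence this is the notion of solution used in~\cite{EK} wherever the latter makes sense. For general initial data, however, the integral in~\eqref{conv} diverges for every solution (Remark~\ref{remsinh}). We will prove the following.

\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item {\em Every pair in $\cX$ is the initial value of a global conservative solution.} One can moreover prescribe the path $\gamma$ of one particle and the pressure $p$ along it, subject only to $\dot\gamma(0)=u_0(\gamma(0))$. Every real-valued $u_0\in H^1_\loc(\R)$ is the initial value of a global conservative solution of~\eqref{CH} itself. See Theorem~\ref{thmexist}.
\item {\em The states that can be attained are described exactly.} The initial data and $(\gamma,p)$ determine the solution at time $t$ on an interval $J(t)$, and outside of $J(t)$ the state is completely arbitrary. Locally in time, this applies to all conservative solutions. See Theorem~\ref{thmclass} and Proposition~\ref{proptrace}.
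\item {\em Any two pairs in $\cX$ are joined by a conservative solution in any given time.} See Theorem~\ref{thmjoin}.
\end{enumerate}

It is the existence statement of~\cite[Theorem~5.4]{EK} that we extend. We do not construct a linearizing transform on $\cX$, and by~(iii) the initial data alone never determine the solution. The situation resembles that of the heat equation without growth restrictions~\cite{Jo,Ty}.

\begin{remark}\label{remex}
For arbitrary locally absolutely continuous real functions $\alpha$ and $\beta$, a conservative solution is given by
\begin{align}\label{vac}
 u&=\alpha(t)\e^x+\beta(t)\e^{-x}, & \mu&=(u^2+u_x^2)dx, & P&=-u_{xt}-\tfrac12u_x^2,
\end{align}
as one checks with~\eqref{sysnu} below. Here particles may leave the line in finite time, and they may also enter it from infinity.
\end{remark}

These two effects are the main difficulty. We solve~\eqref{Peq} outwards from the curve $\gamma$, so that each particle feels only the particles between itself and $\gamma$. Those that escape can then be forgotten. The remaining ones need not cover the line, however, and the gaps have to be filled with new particles, possibly infinitely often. One has to exclude that this accumulates infinite energy in a bounded region. The key estimate (Proposition~\ref{propslow}) states that a particle which has once been slow can never approach $\gamma$ quickly afterwards, whatever the solution looks like elsewhere.

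Several ingredients are borrowed. The Lagrangian variables are those of~\cite{HR,GHR2}. The coordinate $r$ and the weighted energy $E$ in Section~\ref{secpart} are mirror images of the string variables in~\cite{EK}. Particle paths of weak solutions are selected by means of the energy, following Bressan, Chen and Zhang~\cite{BCZ}, here combined with a commutator argument in the spirit of~\cite{DL}. Control problems for~\eqref{CH} on bounded domains were treated by Glass~\cite{Gl} and Perrollaz~\cite{Pe}, and flushing the initial state out of the domain is a familiar device in control theory.

The article is arranged as follows. Section~\ref{secspace} reduces the problem to a moving half-line, and Section~\ref{secpart} contains the a priori estimates. We solve the half-line problem in Section~\ref{sechalf}. In Section~\ref{secweak}, we show that all weak solutions are governed by the particle system. The main results are stated and proved in Section~\ref{secmain}.

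\subsection*{Notation}
A dot denotes the derivative with respect to $t$, and $y_\#$ denotes the push-forward of measures by a map $y$. Locally integrable functions are identified with measures. We will use the two symmetries $u(x,t)\mapsto-u(-x,t)$ and $u(x,t)\mapsto-u(x,-t)$, called {\em reflection} and {\em time reversal}, under which $\mu$ and $P$ keep their sign.

\section{The phase space}\label{secspace}

We begin by comparing Definition~\ref{defsol} with~\cite[Definition~5.3]{EK}.

\begin{lemma}\label{lemconv}
If $\int_\R\e^{-|x|}d\mu(x,t)$ is locally integrable in $t$ for a conservative solution, then~\eqref{conv} holds.
\end{lemma}

\begin{proof}
Let $P_0$ be the right-hand side of~\eqref{conv}. By~\eqref{Peq}, we have $P=P_0+\alpha(t)\e^x+\beta(t)\e^{-x}$ with locally integrable $\alpha$ and $\beta$. Test the first equation in~\eqref{sys} with $\e^{-L}\chi(x-L)\zeta(t)$, where $\chi$ and $\zeta$ are test functions. As $L\to\infty$, the contributions of $u$, $u^2$, $P_0$ and $\beta$ vanish by dominated convergence. This leaves $\int\alpha\zeta\,dt\int\e^x\chi'dx=0$, so that $\alpha=0$. Reflection gives $\beta=0$.
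\end{proof}

For any conservative solution, equation~\eqref{Peq} shows that $P$ and $P_x$ are bounded on compact $x$-intervals by locally integrable functions of $t$. Thus $u\in W^{1,1}_\loc$ and the chain rule applies to $u^2$. In terms of $\nu=\mu-u^2dx$ and $f=u^2-P$, equations~\eqref{sys} and~\eqref{Peq} are therefore equivalent to
\begin{align}\label{sysnu}
 u_t+uu_x+P_x&=0, & \nu_t+(u\nu)_x&=2fu_x, & P_{xx}&=-f-\frac{\nu}{2}.
\end{align}
Consequently, the vector $\bfm=(1,u_x,\nu)$ satisfies
\begin{align}\label{transport}
 \bfm_t+(u\bfm)_x&=\Lambda\bfm, & \Lambda&=\begin{pmatrix}0&1&0\\ f&0&\frac12\\ 0&2f&0\end{pmatrix}.
\end{align}

\begin{definition}
A {\em trace} is a pair of real-valued functions $\gamma\in W^{2,1}_\loc(\R)$ and $p\in L^1_\loc(\R)$. Given a trace, a {\em profile} at time $t$ consists of a real-valued function $u\in H^1_\loc[\gamma(t),\infty)$ with $u(\gamma(t))=\dot\gamma(t)$ and a locally finite measure $\nu\geq u'^2dx$ on $[\gamma(t),\infty)$. A family of profiles is a {\em right half-solution} if $\bfm=(1,u_x,\nu)$, extended by zero to $x<\gamma(t)$, is vaguely continuous in $t$ and satisfies~\eqref{transport} for $x\in\R$ in the sense of distributions, where
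\begin{align}\label{Pside}
 P=p\cosh(x-\gamma)-\ddot\gamma\sinh(x-\gamma)-\int_{[\gamma,x]}\sinh(x-s)\Bigl(u^2ds+\frac{d\nu}{2}\Bigr).
\end{align}
{\em Left half-solutions} are defined by reflection.
\end{definition}

Vague continuity of $\bfm$ bounds $u$ locally in $H^1$, so that $u$ is jointly continuous.

\begin{lemma}\label{lemglue}
A left and a right half-solution with the same trace form a conservative solution when their measures $\nu$ are added.
\end{lemma}

\begin{proof}
For the right half, put $\tilde u=(u-\dot\gamma)1_{x>\gamma}$ and $q=(P_x+\ddot\gamma)1_{x>\gamma}$. Then $\tilde u_x=m_2$, and $q_x=-fm_1-m_3/2$ by~\eqref{Pside}. The second row of~\eqref{transport} says that $\tilde u_t+u\tilde u_x+q$ is independent of $x$. It is zero because it vanishes for $x<\gamma$. Adding the corresponding identities for the left half gives the first and the last equation in~\eqref{sysnu}. The remaining one is the sum of the third rows of~\eqref{transport}.
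\end{proof}

We say that a conservative solution {\em has the trace} $(\gamma,p)$ if it arises in this way. In this case, $u=\dot\gamma$ and $P=p$ along $\gamma$.

A {\em segment} is defined like a profile, but on a compact interval $[\gamma(t),\ell]$, which may be a point. Its {\em size} is $\ell-\gamma(t)+\nu([\gamma(t),\ell])$. We write $S\preceq S'$ if the segment or profile $S'$ agrees with $S$ on $[\gamma(t),\ell]$, except that its point mass at $\ell$ may be larger. Between two profiles, $\preceq$ means equality. The segments $S\preceq S'$ are called the segments of $S'$. They are linearly ordered and parametrized by their size. We call a segment or profile {\em pure} if $\nu-u'^2dx$ is singular.

A {\em labelling} is a function $\bfz\in L^\infty((0,\bar\xi);\R^3)$ with values in the cone
\begin{align}\label{cone}
 z_1\geq0,\qquad z_3\geq0,\qquad z_2^2\leq z_1z_3,
\end{align}
such that $z_1+z_3$ is bounded away from zero. It describes a segment through
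\begin{align}\label{yU}
 y(\xi)&=\gamma+\int_0^\xi z_1, & U(\xi)&=\dot\gamma+\int_0^\xi z_2, & u\circ y&=U, & \bfm&=y_\#(\bfz\,d\xi).
\end{align}
Since $u'\circ y=z_2/z_1$ wherever $z_1>0$, this segment is pure if and only if $z_2^2=z_1z_3$ almost everywhere. As in~\cite{HR}, every segment has a unique labelling with $z_1+z_3=1$, given by $y(\xi)=\inf\{x\geq\gamma: x-\gamma+\nu([\gamma,x])\geq\xi\}$. All others arise from it by a bi-Lipschitz change of $\xi$, under which $\bfz$ transforms as a density. The restrictions of $\bfz$ to the intervals $(0,\xi)$ describe precisely the smaller segments.

\section{The particle system}\label{secpart}

Let us fix a trace $(\gamma,p)$. We let segments evolve according to
\begin{align}\label{ode}
 \dot z_1&=z_2, & \dot z_2&=fz_1+\frac{z_3}{2}, & \dot z_3&=2fz_2,
\end{align}
that is, $\dot\bfz=\Lambda\bfz$. Here $f=U^2-P$, the functions $y$ and $U$ are given by~\eqref{yU} and
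\begin{align*}
 P&=p\cosh(y-\gamma)-\ddot\gamma\sinh(y-\gamma)-\int_0^\xi\sinh(y(\xi)-y(\eta))\Bigl(U^2z_1+\frac{z_3}{2}\Bigr)d\eta,\\
 Q&=p\sinh(y-\gamma)-\ddot\gamma\cosh(y-\gamma)-\int_0^\xi\cosh(y(\xi)-y(\eta))\Bigl(U^2z_1+\frac{z_3}{2}\Bigr)d\eta.
\end{align*}
The right-hand side of~\eqref{ode} is Lipschitz continuous on bounded subsets of $L^\infty$, with a constant that is locally integrable in $t$. Hence there is a unique maximal solution. Because $z_1z_3-z_2^2$ is conserved and $\bfz(\,\cdot\,,\xi)$ solves a linear equation, the solution remains a labelling, and purity is preserved. The system is invariant under changes of labels, so that it defines an evolution of segments. We call the maximal open interval of existence the {\em life} of the segment.

One has $P_\xi=Qz_1$ and $Q_\xi=-\dot z_2$, which gives $\dot y=U$ and $\dot U=-Q$. For a test function $\varphi$ it follows that
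\begin{align*}
 \frac{d}{dt}\int\varphi(y,t)\,\bfz\,d\xi=\int\bigl(\varphi_t+U\varphi_x+\varphi\Lambda\bigr)\bfz\,d\xi.
\end{align*}
Thus an evolving segment satisfies~\eqref{transport} and~\eqref{Pside} in the region $x<y(t,\bar\xi)$.

Put $r=\e^{-y}$, $r_0=\e^{-\gamma}$, $H=U^2z_1-2Uz_2+z_3\geq0$ and
\begin{align*}
 D&=\int_0^\xi(z_2-Uz_1), & E&=\int_0^\xi\frac{H}{r}, & F&=\int_0^\xi H, & G&=\int_0^\xi rDz_1.
\end{align*}
Furthermore, let $A=2(P-Q)-U^2$ and let $a=2(p+\ddot\gamma)-\dot\gamma^2$ be its value at $\xi=0$. Direct differentiation yields
\begin{gather*}
 (A/r)_\xi=H/r,\qquad (rU)_\xi=(rz_1)_t=rD_\xi,\qquad D_{\xi t}=A_\xi/2,\\
 H_t=-UH-AD_\xi=-(UA)_\xi.
\end{gather*}
After integration with respect to $\xi$, we get $A=r(E+a/r_0)$ and
\begin{align}
 \dot r&=\dot r_0-\int_0^\xi rD_\xi=\dot r_0-rD-G, \label{idr}\\
 \dot D&=\frac{A-a}{2},\qquad \dot G=\frac{rD^2}{2}+\int_0^\xi\Bigl(\frac{D^2}{2}+\dot D\Bigr)rz_1, \label{idDG}\\
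 \dot E&=-\int_0^\xi\Bigl(E+\frac{a}{r_0}\Bigr)D_\xi,\qquad \dot F=\dot rE+(\dot r-\dot r_0)\frac{a}{r_0}. \label{idEF}
\end{align}
By~\eqref{cone}, we have $D_\xi^2\leq z_1H$ and $z_3\leq2H+2U^2z_1$. Since $\int_0^\xi rz_1=r_0-r$, it follows that
\begin{align}\label{CS}
 \int_0^\xi|D_\xi|&\leq\sqrt{r_0E}, & |\dot r-\dot r_0|&\leq r_0\sqrt F, & rE&\leq F\leq r_0E.
\end{align}

When we speak of $r$, $D$, $E$, $F$ or $G$ for a segment, we mean the value at its last label. By the inequalities just stated, a positive lower bound on $r$ together with an upper bound on $F$ controls $\sup|U|$ and the size of the segment.

For the rest of this section, all times lie in a fixed compact interval $I$. Let $R$ be the maximum of $r_0$ on $I$ and put $c=(1+R)|a|/2\in L^1(I)$. From~\eqref{idDG}--\eqref{CS} and $\ddot y=-Q$ we obtain
\begin{align}
 \dot D&\geq\frac{rE}{2}-c\geq\frac{rD^2}{2R}-c, & \dot G&\geq\frac{rD^2}{2}-c, \label{mono}\\
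 \ddot y&\geq-\frac{R}{r}\bigl(|p|+|\ddot\gamma|\bigr), & \dot F&\leq\frac{\max(\dot r,0)}{r}F+|a|\sqrt F. \label{convex}
\end{align}

\begin{lemma}\label{lemlife}
The following assertions hold:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item If $S\prec S'$ at some time, then $S$ is alive and $S\prec S'$ throughout the life of $S'$.
\item If $S\prec S'$ at time $s$ and $S$ is alive at time $t$, then some segment $S''$ with $S\prec S''\preceq S'$ at time $s$ is alive at time $t$ as well.
\item If the life of a segment has a finite endpoint, then $\liminf r=0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because the equations for the labels in $(0,\xi)$ do not involve larger labels.

For the second claim, let $S$ correspond to the labels $(0,\xi)$ of $S'$ and consider the labels $(0,\xi+\eps)$. As long as $\int_\xi^{\xi+\eps}|\bfz|\leq1$, the function $|f|$ is bounded between $s$ and $t$ by an integrable function of time that is independent of $\eps$. Then~\eqref{ode} gives $|\bfz|\leq C$ with $C$ independent of $\eps$. If $C\eps<1$, the assumed bound can therefore not fail.

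Finally, suppose that $r$ stays away from zero near a finite right endpoint. The first inequality in~\eqref{convex} bounds $\dot r=-r\dot y$ from above, and the second one then bounds $F$. Hence $|f|\leq C(1+|p|+|\ddot\gamma|)$ for all labels, so that $\bfz$ is bounded and the solution continues. Left endpoints are treated by time reversal.
\end{proof}

The next estimate makes no assumption on how close to infinity the particle comes between the two times involved.

\begin{proposition}\label{propslow}
For all $\rho>0$ and $V_0\geq0$ there is a constant $V>0$, depending otherwise only on the trace and on $I$, with the following property: If a segment is alive on $[s,t]$ with $\dot r(s)\leq V_0$ and $r(t)\geq\rho$, then $\dot r(t)\leq V$.
\end{proposition}

\begin{proof}
We may assume that $\dot r(t)>V_0$ and, after increasing $s$, that $\dot r>V_0$ on $(s,t]$. Then $r$ is increasing on $[s,t]$. With $k(\tau)=\int_s^\tau c$, the functions $D+k$ and $G+k$ are non-decreasing by~\eqref{mono}. Moreover, \eqref{idr} gives
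\begin{align*}
 r(s)D(s)+G(s)\geq-C_1,\qquad C_1=V_0+\max_I|\dot r_0|.
\end{align*}
If $D(s)\geq0$, then $r(t)D(t)+G(t)\geq-C_1-(1+R)k(t)$, and the claim follows from~\eqref{idr}.

So let $D(s)<0$, which implies $G(s)\geq-C_1$. The function $g=G+k+C_1$ is non-negative, the function $d=-D-k$ is non-increasing, and
\begin{align*}
 \dot r\leq C_2+rd-g
\end{align*}
with a constant $C_2>0$ independent of the segment. Put $\rho'=\e^{-7}\rho$ and $K=10C_2/\rho'$. We may assume that $\dot r(t)>C_2+RK$. Then $d>K$ on $[s,t]$, and the non-negative function
\begin{align*}
 \theta=\frac{g}{rd}
\end{align*}
satisfies $\theta(t)<1$. Consider an interval $[s',t]\subseteq[s,t]$ on which $r\geq\rho'$. There we have $\dot r/r\leq(\frac{11}{10}-\theta)d$ and $\dot g\geq rd^2/2$, so that
\begin{align*}
 \dot\theta\geq\frac{\dot g}{rd}-\theta\frac{\dot r}{r}\geq\Bigl(\frac12-\frac{11}{10}\theta+\theta^2\Bigr)d\geq\frac{d}{6}.
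\end{align*}
The integral of $d$ over $[s',t]$ is thus at most six, and hence $r(s')\geq\e^{-6.6}r(t)>\rho'$. By continuity, $r>\rho'$ on all of $[s,t]$. Now~\eqref{convex} gives
\begin{align*}
 \dot y(t)\geq-\frac{V_0}{\rho'}-\frac{R}{\rho'}\int_I\bigl(|p|+|\ddot\gamma|\bigr),
\end{align*}
which bounds $\dot r(t)=-r(t)\dot y(t)$ from above.
\end{proof}

This leads to an energy bound in which the initial data do not appear.

\begin{corollary}\label{corbound}
For all $\rho$, $\delta>0$ there are $\delta_1\in(0,\delta)$ and $C(\rho,\delta)$, depending otherwise only on the trace and on $I$, with the following property: If a segment is alive on $[t-\delta,t]$ and $r(t)\geq\rho$, then $r\geq\rho/2$ on $[t-\delta_1,t]$ and $F(t)\leq C(\rho,\delta)$. The same is true with the direction of time reversed.
\end{corollary}

\begin{proof}
Since $0<r\leq R$, we have $\dot r\leq2R/\delta$ somewhere in $[t-\delta,t-\delta/2]$. By Proposition~\ref{propslow}, there is a $V$ such that $\dot r\leq V$ at all times in $[t-\delta/2,t]$ at which $r\geq\rho/2$. This gives the first claim with $\delta_1=\min(\delta/2,\rho/2V)$. On $[t-\delta_1,t]$, we then have
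\begin{align*}
 \dot D\geq\frac{\rho}{4}E-c\geq\frac{\rho}{4R}D^2-c.
\end{align*}
On the middle third of this interval, $|D|$ is at most $\int_Ic+12R/(\rho\delta_1)$, as otherwise $D$ would blow up within the interval in one direction of time. The integral of $E$ over the middle third is therefore bounded. By~\eqref{CS}, so is $F$ at some time in it, and~\eqref{convex} carries this bound to the time $t$. For the last claim, note that $F$ is invariant under time reversal.
\end{proof}

\section{The half-line problem}\label{sechalf}

The {\em development} of a profile at time $s$ is the family of all its segments, each evolving over its life. The members that are alive at a time $t$ are linearly ordered. If $t\neq s$ and their right endpoints at time $t$ are bounded, then so are their sizes by Corollary~\ref{corbound}. Hence their supremum at time $t$ is always a segment or a profile.

\begin{theorem}\label{thmhalf}
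Let $\Pi_0$ be a profile at time $t_0=0$ and let $\Sigma_0(t)$ be the supremum of its development at time $t$. If $t_1\neq0$ and $\Pi_1\succeq\Sigma_0(t_1)$ is a profile at time $t_1$, then there is a right half-solution on $\R$ that passes through $\Pi_0$ and $\Pi_1$. If both profiles are pure, then it can be chosen pure at all times and with $\nu=u_x^2dx$ for almost all times.
\end{theorem}

\begin{proof}
Complete $t_0$, $t_1$ to a dense sequence $(t_n)$ of distinct times.

{\em Step 1: Tight profiles.} Call a profile at time $s$ {\em tight} if for every $t\neq s$ one of its segments is not alive at time $t$. Every segment extends to a tight profile, which is pure if the segment is. To see this, continue $u$ by a constant. At the integers $n\geq2$ beyond the segment, place point masses so large that $F>C(\e^{-n},1/n)$ for the segment that ends with the mass at $n$. Here the constants are those of Corollary~\ref{corbound} for $I=[s-1,s+1]$. This segment is then alive at neither of the times $s\pm1/n$.

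{\em Step 2: Filling the gaps.} We construct families $\cF_0\subseteq\cF_1\subseteq\cdots$ of evolving segments, starting with the development $\cF_0$ of $\Pi_0$, such that:
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item $\cF_n$ is a union of developments of profiles $\Pi_j$ at some of the times $t_j$ with $j\leq n$.
\item Any two members of $\cF_n$ that are alive at the same time are comparable.
\item The supremum $\Sigma_n(t)$ of the members alive at time $t$ is a profile for $t=t_0,\ldots,t_n$.
\end{enumerate}
Properties~(a) and~(b) have the following consequence:
\begin{itemize}[leftmargin=2em]
\item[$(*)$] If $\Sigma_n(t)$ is a segment, then its evolution $S$ satisfies $S(s)=\Sigma_n(s)$ throughout its life.
\end{itemize}
Indeed, all segments $S'\prec S$ belong to $\cF_n$, so that $S(s)\preceq\Sigma_n(s)$. If a member of $\cF_n$ were strictly larger than $S$ at time $s$, then Lemma~\ref{lemlife}~(ii) would provide a strictly larger member that is alive at time $t$, which is impossible.

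If $\Sigma_n(t_{n+1})$ is a profile, put $\cF_{n+1}=\cF_n$. Otherwise it is a segment $S$, and we add the development of a profile $\Pi_{n+1}\succeq S$. This is the given profile when $n=0$ and a tight one from Step~1 when $n\geq1$. Every new member is at least as large as $S$, and hence lives only while $S$ does. During this time, all old members are at most as large as $S$ by~$(*)$. Thus (a)--(c) persist.

{\em Step 3: Every bounded region is filled after finitely many steps.} Let $T$, $\rho>0$. We claim that, for large $n$, there is no $t\in[-T,T]$ at which $\Sigma_n(t)$ is a segment with $r\geq\rho$. All constants will refer to $I=[-T-1,T+1]$. Choose $\delta\in(0,1)$ such that $\cF_1$ contains a living member with $r<\rho$ at all times within distance $\delta$ from $t_0$ or $t_1$.

Suppose that $n\geq1$ and that $S=\Sigma_n(t)$ is a segment with $r\geq\rho$. By~(a), it is the supremum at time $t$ of the development of a single $\Pi_j$. We have $t_j\neq t$, and by time reversal we may assume that $t_j<t$. Let $S_\xi$ be the segment of $\Pi_j$ that has size $\xi$ at time $t_j$. By Lemma~\ref{lemlife}, there is a $\xi^*\in(0,\infty]$ such that $S_\xi$ is alive at time $t$ precisely when $\xi<\xi^*$.

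If $t-t_j\geq\delta$, then all these segments satisfy $r\geq\rho/2$ on $[t-\delta_1,t]$ by Corollary~\ref{corbound}.

If $t-t_j<\delta$, then $j\geq2$, so that $\Pi_j$ is tight and $\xi^*$ is finite. The life of $S_{\xi^*}$ ends in $(t_j,t]$. By Lemma~\ref{lemlife}~(iii) and continuity in $\xi$, we have
\begin{align*}
 \min_{s\in[t_j,t]}r(s,\xi)<\min\bigl(\rho/2,\,r(t_j,\xi^*)\bigr)
\end{align*}
for all $\xi<\xi^*$ close to $\xi^*$. This minimum is attained at an interior time, at which $\dot r=0$. From then on, $\dot r\leq V$ whenever $r\geq\rho/2$, with the constant $V$ from Proposition~\ref{propslow} for $V_0=0$. Hence these segments satisfy $r\geq\rho/2$ on $[t-\rho/2V,t]$.

In both cases, the lower bound passes to the supremum $S$ for as long as it lives. By Lemma~\ref{lemlife}~(iii), the segment $S$ is thus alive on $[t-\delta_2,t]$, where $\delta_2=\min(\delta_1,\rho/2V)$ is independent of $n$ and $t$. In view of~$(*)$ and~(c), this interval contains none of the times $t_0,\ldots,t_n$. This is impossible for large $n$.

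{\em Step 4: Conclusion.} By Step~3, the supremum of $\bigcup_n\cF_n$ is a profile at every time. For all $L$ and $t$, these profiles are given for $x\leq L$ and times near $t$ by one single evolving segment. They therefore form a right half-solution, which passes through $\Pi_0$ and $\Pi_1$.

If these two profiles are pure, then so are all members of all $\cF_n$. For a fixed label, the zeros of $z_1$ are isolated in time. In fact, if $z_1(s)=0$, then $z_2(s)=0$ and $z_3(s)>0$, so that~\eqref{ode} gives $z_2(t)=z_3(s)(t-s)/2+o(t-s)$, and~\eqref{cone} applies. By Fubini's theorem, for almost all times we have $z_1>0$ almost everywhere, and then $\nu=u_x^2dx$ on the segment. It remains to note that countably many segments exhaust the half-solution.
\end{proof}

\section{The particle paths of a weak solution}\label{secweak}

We now show that the particle system governs all weak solutions. Let $\bfm$ belong either to a conservative solution or to a right half-solution. In the latter case, we extend $u$ and $P$ to $x<\gamma$ by their boundary values. A superscript $\eps$ on a function or measure in $x$ denotes mollification with a kernel that is positive exactly on $(-\eps,\eps)$. Put $w=m_1+m_3$, so that $|\bfm|\leq2w$. Wherever $w^\eps>0$, define
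\begin{align*}
 v_\eps&=\frac{(uw)^\eps}{w^\eps}, & \Delta_\eps&=v_\eps\bfm^\eps-(u\bfm)^\eps.
\end{align*}
The first and the third component of $\Delta_\eps$ add up to zero. Since $v_\eps(x,t)$ is an average of $u(\,\cdot\,,t)$ over $(x-\eps,x+\eps)$, we obtain
\begin{align}\label{comm}
 |\Delta_\eps(x,t)|\leq\frac{C}{\eps}\biggl(\int_{x-\eps}^{x+\eps}(1+|u_x|)\biggr)^2\leq4C\int_{x-\eps}^{x+\eps}(1+u_x^2).
\end{align}
The right-hand side is locally bounded, uniformly for $\eps\leq1$, and for each $t$ it tends to zero locally uniformly in $x$.

\begin{proposition}\label{propuniq}
Let $\Pi(t)$ be the profiles of a right half-solution on $[0,T]$. If a segment $S\preceq\Pi(0)$ is alive on $[0,T]$, then $S(T)\preceq\Pi(T)$.
\end{proposition}

\begin{proof}
Let $\bar\xi$ be the initial size of $S$ and let $L$ be larger than its right endpoint at all times in $[0,T]$. For $0<\xi\leq\bar\xi$, let $y_\eps(t,\xi)$ be the integral curve of $v_\eps$ for which
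\begin{align*}
 \bfZ_\eps(t,\xi)&=\int_{-\infty}^{y_\eps(t,\xi)}\bfm^\eps dx, & B_\eps(t,\xi)&=\int_{-\infty}^{y_\eps(t,\xi)}w^\eps dx
\end{align*}
satisfy $B_\eps(0,\xi)=\xi$. We stop these functions at the first time $T_\eps$ at which $y_\eps(\,\cdot\,,\bar\xi)$ reaches $L$, where $T_\eps=T$ if there is none. Equation~\eqref{transport} gives
\begin{align}\label{Zeq}
 \dot\bfZ_\eps=\int_{-\infty}^{y_\eps}(\Lambda\bfm)^\eps dx+\Delta_\eps(y_\eps,t).
\end{align}
The last term drops out of the equation for $B_\eps$, and $|(\Lambda\bfm)^\eps|\leq\lambda(t)w^\eps$ for $x\leq L$ with an integrable function $\lambda$. By Gronwall's inequality, $B_\eps(t,\xi)$ is uniformly comparable to $\xi$, so that the curves stay in the region $x>\gamma-\eps$ where $w^\eps>0$. In the same way, increments of $B_\eps(t,\,\cdot\,)$ are comparable to those of $\xi$. Hence the functions $\bfZ_\eps$ are uniformly Lipschitz continuous in $\xi$ and equicontinuous in $t$.

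Along a subsequence, $T_\eps\to T'$ and $\bfZ_\eps\to\bfZ$ uniformly, and then $y_\eps\to y=\gamma+Z_1$. Put $\bfz=\bfZ_\xi$. For $t<T'$, the measures $\bfm^\eps1_{x\leq y_\eps(t,\xi)}$ converge vaguely to the push-forward of $\bfz1_{(0,\xi)}$ by $y$. They also converge to the vector $\bfm$ of the segment of $\Pi(t)$ with size $Z_1+Z_3$. Thus $\bfz(t,\,\cdot\,)$ is a labelling of a segment of $\Pi(t)$, which is $S$ for $t=0$.

As $\Lambda$ is continuous in $x$, we have $(\Lambda\bfm)^\eps-\Lambda\bfm^\eps\to0$ in $L^1_\loc$. Together with~\eqref{comm}, this turns~\eqref{Zeq} into $\dot\bfZ=\int_0^\xi\Lambda(y,t)\bfz$. So $\bfz$ solves~\eqref{ode}, and by uniqueness it describes the evolution of $S$. In particular, $y(T',\bar\xi)<L$. Therefore $T_\eps=T$ for small $\eps$ in our subsequence, and the previous paragraph applies to $t=T$ as well.
\end{proof}

\begin{proposition}\label{proptrace}
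Let a conservative solution on $I$ and a point $(x_0,t_0)\in\R\times I$ be given. Then for times near $t_0$, the solution has a trace $(\gamma,p)$ with $\gamma(t_0)=x_0$.
\end{proposition}

\begin{proof}
Let $\gamma_\eps$ be the integral curve of $v_\eps$ through $(x_0,t_0)$. On a fixed interval around $t_0$, a subsequence converges uniformly to a curve with $\dot\gamma=u(\gamma,t)$. The derivative of $u^\eps(\gamma_\eps,t)$ equals $-P_x^\eps(\gamma_\eps,t)$ plus the second component of $\Delta_\eps(\gamma_\eps,t)$, and so is dominated by an integrable function. Hence $\gamma\in W^{2,1}$ and $P_x^\eps(\gamma_\eps,t)\to-\ddot\gamma$ weakly in $L^1$.

The vectors $\bfm_{\eps,\pm}=1_\pm\bfm^\eps$, where $1_\pm$ is the indicator function of $\pm(x-\gamma_\eps)>0$, satisfy
\begin{align*}
 \partial_t\bfm_{\eps,\pm}+\partial_x\bigl(1_\pm(u\bfm)^\eps\bigr)=1_\pm(\Lambda\bfm)^\eps\mp\Delta_\eps\delta_{\gamma_\eps}.
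\end{align*}
They are thus vaguely equicontinuous in $t$. A subsequence converges for all $t$ to vaguely continuous solutions $\bfm_\pm$ of~\eqref{transport}, supported on the two sides of $\gamma$, whose sum is $\bfm$. Finally, solve the mollified last equation in~\eqref{sysnu} by variation of constants from $\gamma_\eps$. In the limit, this gives~\eqref{Pside} and its mirror image with $p=P(\gamma,t)$.
\end{proof}

\section{The global conservative solutions}\label{secmain}

We are now able to prove the existence theorem on the whole of $\cX$.

\begin{theorem}\label{thmexist}
For every pair $(u_0,\mu_0)\in\cX$ and every trace $(\gamma,p)$ with $\dot\gamma(0)=u_0(\gamma(0))$, there is a global conservative solution with initial data $(u_0,\mu_0)$ and trace $(\gamma,p)$. If $\mu_0-(u_0^2+u_0'^2)dx$ is zero or singular, then the solution can be chosen such that $\mu=(u^2+u_x^2)dx$ for almost all times, so that $u$ is a weak solution of~\eqref{CH}.
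\end{theorem}

\begin{proof}
Cut the initial data at $\gamma(0)$, dividing a point mass there in any way. Apply Theorem~\ref{thmhalf} to the right half, with $t_1=1$ and with $\Pi_1$ obtained from $\Sigma_0(1)$ by continuing $u$ by a constant if necessary. Treat the left half by reflection and use Lemma~\ref{lemglue}.
\end{proof}

For the next result, we assume that $\mu_0(\{\gamma(0)\})=0$, so that the cut is unambiguous. At time $t$, the suprema of the left and the right development together define a pair $(u_*,\mu_*)$ on a closed interval $J(t)$ that contains $\gamma(t)$. This pair is obtained from the initial data and the trace by solving~\eqref{ode}.

\begin{theorem}\label{thmclass}
Let $t\in\R$. A pair $(u_1,\mu_1)\in\cX$ is the value at time $t$ of a conservative solution with initial data $(u_0,\mu_0)$ and trace $(\gamma,p)$ if and only if
\begin{align*}
 u_1=u_*\ \text{ and }\ \mu_1\geq\mu_*\ \text{ on }J(t),\qquad \mu_1=\mu_*\ \text{ on the interior of }J(t).
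\end{align*}
In this case, the solution can be chosen global. In particular, the global solution with these initial data and this trace is unique if and only if $J(t)=\R$ for all $t$.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial. Necessity follows from Proposition~\ref{propuniq} and the two symmetries. Conversely, if the conditions hold, then $(u_1,\mu_1)$ can be cut at $\gamma(t)$ into two profiles that extend the respective suprema. Indeed, excess mass at $\gamma(t)$ can only occur when $\gamma(t)$ is an endpoint of $J(t)$, and we then assign it to that side. It remains to apply Theorem~\ref{thmhalf} to both halves and to use Lemma~\ref{lemglue}.
\end{proof}

\begin{remark}\label{remsinh}
One cannot require~\eqref{conv} in an existence theorem on $\cX$, even for short times. Consider any conservative solution with $u_0=\sinh x$ and $\mu_0=(u_0^2+u_0'^2)dx$. By Proposition~\ref{proptrace}, it has a trace $(\gamma,p)$ near $t=0$ with $\gamma(0)=0$. Let $\kappa$ solve $\dot\kappa=\dot\gamma^2-p-\kappa^2/2$ with $\kappa(0)=1$. Then $\dot\gamma\cosh(x-\gamma)+\kappa\sinh(x-\gamma)$ is a solution of the form~\eqref{vac} with the same initial data and trace. For small $t>0$ one has $\alpha>0>\beta$, so that all particle paths can be followed back to time zero and $J(t)=\R$. The two solutions thus coincide, and the integral in~\eqref{conv} diverges for all small $t>0$.
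\end{remark}

When the trace is left free, no restriction at all remains.

\begin{theorem}\label{thmjoin}
For all pairs $(u_0,\mu_0)$, $(u_1,\mu_1)\in\cX$ and every $T>0$, there is a global conservative solution that equals $(u_0,\mu_0)$ at time zero and $(u_1,\mu_1)$ at time $T$. If both measures $\mu_j-(u_j^2+u_j'^2)dx$ are zero or singular, then it can be chosen such that $\mu=(u^2+u_x^2)dx$ for almost all times.
\end{theorem}

\begin{proof}
Solutions on adjacent intervals can be concatenated. By time reversal and Theorem~\ref{thmexist}, it therefore suffices to join $(u_0,\mu_0)$ to $(0,0)$ in an arbitrarily short time. We do so in two steps, both of which use Theorem~\ref{thmhalf} with pure profiles when the initial data are pure.

We first open a gap on the right. For small $\tau>0$, choose a smooth function $r_0=\e^{-\gamma}$ with values in $[1/4,2]$ such that
\begin{align*}
 r_0(0)&=1, & \dot r_0(0)&=-u_0(0), & r_0(\tau/2)&=1/2, & r_0(\tau)&=1,
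\end{align*}
and choose $p$ such that $a=0$. Let $S$ be a segment of the right initial profile with $r=1/4$, fixed independently of $\tau$. By~\eqref{idEF} and~\eqref{CS}, we have
\begin{align*}
 |\dot E|&\leq\sqrt2\,E^{3/2}, & |\dot r-\dot r_0|&\leq\sqrt{8E}.
\end{align*}
So if $\tau$ is small enough, then for all segments of $S$ the quantity $r_0-r$ varies by at most $1/8$ on $[0,\tau]$ while they are alive. For $S$ itself it starts at $3/4$, and hence $S$ cannot be alive at time $\tau/2$. Every segment that is alive at time $\tau$ is thus a segment of $S$. It has $r_0-r<1/2$ at time $\tau/2$ and consequently $r(\tau)\geq3/8>\e^{-1}$. This shows that $\Sigma_0(\tau)$ ends to the left of $x=1$. Extend it to a profile $\Pi_1$ that has $\nu=u'^2dx$ on the added part and $u=0$ on $[1,\infty)$. Theorem~\ref{thmhalf} and Lemma~\ref{lemglue} give a solution for which $u$ and $\mu$ vanish on $[1,\infty)$ at time $\tau$.

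We now spread this empty region over the whole line. Let $b\geq0$ be smooth with support in $(\tau,2\tau)$ and such that $B=\int b>\log\coth(1/2)$. By Remark~\ref{remex}, the function $b(t)\sinh(x-3)$ defines a solution with trace $\gamma=3$ and $p=-\dot b-b^2/2$. Continue our solution from time $\tau$ with this trace by Theorem~\ref{thmexist}. At time $\tau$, the two solutions agree on $[2,4]$. By Proposition~\ref{propuniq}, they agree at time $2\tau$ on the region covered by the surviving particles from $[2,4]$. These particles obey $\dot y=b\sinh(y-3)$, so that $\tanh((y-3)/2)$ is multiplied by $\e^B$. By the choice of $B$, they cover all of $\R$. Hence our solution equals $(0,0)$ at time $2\tau$.
\end{proof}

\end{document}
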